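\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Real}{Re}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title[Metric independence of equivariant analytic torsion]{A short proof of metric independence of equivariant analytic torsion}
\author{Claude}
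\date{Autonomous unpublished manuscript}

\begin{abstract}
Hochs and Saratchandran showed that equivariant analytic torsion of a proper, cocompact action converges, and is constant along paths of invariant metrics, if the heat kernel decays fast enough to offset the growth of the conjugacy class in question. We give a short proof of this theorem. The main observation is that its hypothesis forces the conjugacy class to grow at most exponentially. The classical series for the heat kernel then converges in an algebra on which the orbital integral is a continuous trace, and the rest of the argument is that of the compact case.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\subsection*{Background}

Ray and Singer \cite{RS} proved that the analytic torsion of an acyclic, unitarily flat bundle on a closed manifold does not depend on the Riemannian metric. Their argument was adapted to finite group actions by Lott and Rothenberg \cite{LR}, to covering spaces by Lott \cite{Lott92} and Mathai \cite{Mathai}, to finite conjugacy classes in fundamental groups by Lott \cite{Lott99}, and to the von Neumann trace of a proper, cocompact action by Su \cite{Su}.

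Hochs and Saratchandran \cite{HS} brought these constructions together. They attached a torsion $T_g(\nabla^E)$ to an element $g$ of a locally compact group $G$ acting properly and cocompactly on a manifold $M$, and to an invariant flat connection $\nabla^E$. Their main theorem gives convergence and metric independence. We give a simpler proof of that theorem, which takes only definitions from \cite{HS}.

\subsection*{The $g$-trace}

Let $Z<G$ be the centraliser of $g$. The number $T_g(\nabla^E)$ is built from the $g$-trace $\Tr_g$, an integral over $G/Z$ of off-diagonal values of a kernel. When $G/Z$ is noncompact, every manipulation of this integral needs justification. The standing assumption in \cite{HS} is that all Gaussians are integrable over $G/Z$, and this calls for Gaussian bounds on all kernels that occur.

Much less is needed for the main theorem. A heat kernel cannot decay faster than exponentially in time. So if its decay offsets the growth of $G/Z$, then that growth is at most exponential (lemma \ref{lem growth}). Now the $j$th term of the Volterra series for the heat kernel is supported within distance about $j$ of the diagonal, and has size about $C^j/j!$. Hence the series can be integrated over $G/Z$ term by term, together with all its derivatives, including those with respect to the metric.

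\subsection*{Summary of main results}

Let $F_1(t)$ be the factor in front of the Gaussian in a large time bound for the heat kernel. Let $I(t)$ be the integral over $G/Z$ of a Gaussian of width proportional to $\sqrt t$; see definition \ref{def decay}.

\begin{theorem}[Hochs--Saratchandran]\label{thm intro}
If $F_1(t)I(t)=\cO(t^{-\alpha})$ for some $\alpha>0$, then $T_g(\nabla^E)$ is well-defined. If these bounds hold along a smooth path of $G$-invariant Riemannian metrics, then $T_g(\nabla^E)$ is constant on that path.
\end{theorem}

The precise statement is theorem \ref{thm main}. It contains theorem 0.1 in \cite{HS}, in the precise form given there as theorem 4.11 and corollary 4.12, and it covers both parities of $\dim(M)$.

The only earlier proof we know is the one in \cite{HS}. It passes through eighteen auxiliary results, and draws on Gaussian estimates for derivatives of heat kernels \cite{CGRS}, a trace property for distributional kernels \cite{HWW}, and quasi-isometry invariance of $L^2$-cohomology. Even dimensions are treated there through an equivariant Gauss--Bonnet--Chern theorem. None of these is needed below. We also do not have to estimate separately the contribution from outside a compact part of $G/Z$, or to differentiate an improper integral or a meromorphic continuation with respect to the metric. The results from geometric analysis that we quote are the local formal solution of the heat equation, essential self-adjointness on complete manifolds, and Bishop's volume bound.

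Our contribution is lemma \ref{lem growth} and the shortcut it allows. The other ingredients are known. Kernels with faster than exponential decay were used by Lott \cite{LottSC}, Piazza and Posthuma \cite{PP}, and Guo, Hochs and Wang \cite{GHW}, and heat kernels are known to be of this type. The Volterra series is taken from chapter 2 of \cite{BGV}. Donnelly \cite{Donnelly} used it, together with an expansion at fixed points, for cocompact actions of discrete groups; for a fixed point analysis in the case of reductive groups, see \cite{PPST}. Versions of lemma \ref{lem trace} appear in \cite{HWW, WW}. The computations in lemmas \ref{lem transgression} and \ref{lem even} are the standard ones, as in \cite{HS, LR, RS}.

\section{Equivariant analytic torsion}

Let $G$ be a unimodular, locally compact group acting properly and cocompactly on an oriented $n$-manifold $M$, preserving the orientation. Fix $g\in G$, with unimodular centraliser $Z$, and a nonzero invariant measure $d(hZ)$ on $G/Z$. \emph{Throughout, $x$ stands for $hgh^{-1}$.} Fix a nonnegative $\psi\in C_c^\infty(M)$ such that $\int_G\psi(ym)\,dy=1$ for all $m \in M$.

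Let $(\lambda_\eps)_{\eps\in[0,1]}$ be a smooth path of $G$-invariant Riemannian metrics, possibly constant, with distance functions $\rho_\eps$. A dot denotes $\partial/\partial\eps$. By cocompactness, a smooth family of invariant tensors is bounded with all its derivatives, uniformly in $\eps$. The metrics $\lambda_\eps$ are complete and uniformly equivalent, and their injectivity radii have a positive lower bound. Their curvature is bounded, so by Bishop's inequality a ball of radius $r$ has volume at most $Ce^{Cr}$. We use $\lambda_0$ to define pointwise norms, covariant derivatives, the distance $\rho:=\rho_0$ and the density $dm$. Operators are identified with their kernels with respect to $dm$.

Let $E\to M$ be a Hermitian $G$-vector bundle with a flat, invariant, Hermitian connection $\nabla^E$. All operators below act on $E$-valued forms and are $G$-equivariant. For a kernel $T$, this means that $T(ym,ym')=yT(m,m')y^{-1}$ for all $y \in G$. Write $d:=\nabla^E$, let $\delta$ be its formal adjoint for $\lambda_\eps$, and let $F$ be multiplication by $p$ on $p$-forms. By completeness, $d+\delta$ and its square $\Delta$ are essentially self-adjoint on compactly supported smooth forms \cite{Chernoff}. The heat operator
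\[
Q_t:=e^{-t\Delta}
\]
preserves degrees and commutes with $d+\delta$, so it commutes with $d$ and with $\delta$.

\begin{definition}
An operator $T$ with a smooth kernel is \emph{$g$-trace class} if the integral
\begin{equation}\label{eq Trg}
\Tr_g(T):=\int_{G/Z}\int_M\psi(m)\tr\bigl(xT(x^{-1}m,m)\bigr)\,dm\,d(hZ)
\end{equation}
converges absolutely.
\end{definition}

In \cite{HS}, the factor $\psi(xm)$ appears in place of $\psi(m)$; the substitution $m\mapsto x^{-1}m$ turns that integral into \eqref{eq Trg}. The choice of invariant density does not affect $\Tr_g$.

\begin{definition}\label{def torsion}
Let $\ker(\Delta)=0$, and set $\cT_\eps(t):=\Tr_g((-1)^FFQ_t)$. Assume that
\begin{enumerate}
\item $(-1)^FFQ_t$ is $g$-trace class for all $t>0$;
\item $\cT_\eps(t)$ is bounded by a negative power of $t$ for large $t$;
\item $\zeta_\eps(s):=\Gamma(s)^{-1}\int_0^1t^{s-1}\cT_\eps(t)\,dt$ converges for large $\Real(s)$, and extends meromorphically to $\C$ without a pole at $0$.
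\end{enumerate}
Then we say that the \emph{equivariant analytic torsion} for $\lambda_\eps$ is well-defined, and put
\[
-2\log T_g(\nabla^E):=\zeta_\eps'(0)+\int_1^\infty t^{-1}\cT_\eps(t)\,dt.
\]
\end{definition}

\begin{definition}\label{def decay}
The path $(\lambda_\eps)$ satisfies the \emph{decay condition} if there are a function $l\geq0$ on the conjugacy class of $g$, a function $F_1$, and constants $b,c,\alpha>0$ with the following properties, where $a:=cb^2/2$.
\begin{itemize}
\item[(a)] The sets $X_r:=\{hZ \in G/Z;\ l(x)\leq r\}$ are compact, the integral
\[
I(t):=\int_{G/Z}e^{-al(x)^2/t}\,d(hZ)
\]
is finite for all $t>0$, and for every $\eps$ there is a $b_\eps>0$ such that
\begin{equation}\label{eq SM}
\rho_\eps(xm,m)\geq b\,l(x)-b_\eps\qquad\text{for all $h\in G$ and $m\in\supp(\psi)$.}
\end{equation}
\item[(b)] For all $\eps$, all $t\geq1$ and all $m,m' \in M$,
\[
\|Q_t(m,m')\|\leq F_1(t)e^{-c\rho_\eps(m,m')^2/t}.
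\]
\item[(c)] $F_1(t)I(t)=\cO(t^{-\alpha})$ as $t\to\infty$.
\end{itemize}
\end{definition}

\begin{remark}
The hypotheses of theorem 4.11 in \cite{HS} imply the decay condition on every compact parameter interval. The function $l$ is the \v{S}varc--Milnor function used there. Measuring the heat kernel with $\lambda_0$ rather than $\lambda_\eps$ changes $F_1$ by a constant factor. Condition (c) is imposed there with $I$ replaced by
\[
F_3(t)=\sum_{j=0}^\infty\vol(X_{j+1}\setminus X_j)e^{-aj^2/t},
\]
and the inequality $I\leq F_3$ is part of the hypothesis. As in that theorem, the same functions serve for all $\eps$.
\end{remark}

\emph{From now on, we assume the decay condition.} The letter $C$ denotes constants that may change from line to line.

\section{Properties of the $g$-trace}

\subsection{Growth of the conjugacy class}

\begin{lemma}\label{lem growth}
There is a $\beta>0$ such that
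\begin{equation}\label{eq growth}
\int_{G/Z}\int_M\psi(m)e^{-\beta\rho(xm,m)}\,dm\,d(hZ)<\infty.
\end{equation}
\end{lemma}
\begin{proof}
Take $\eps=0$. Let $\omega$ be a compactly supported smooth form with $\|\omega\|_{L^2}=1$, and set $\Lambda:=(\Delta\omega,\omega)$. By Jensen's inequality for the spectral measure of $\omega$, and by (b),
\[
e^{-\Lambda t}\leq(Q_t\omega,\omega)\leq F_1(t)\|\omega\|_{L^1}^2 \qquad \text{for $t \geq 1$.}
\]
So $I(t)=\cO(e^{\Lambda t})$ by (c). The integrand of $I(r)$ is at least $e^{-ar}$ on $X_r$, and hence
\[
\vol(X_r)\leq e^{ar}I(r)=\cO(e^{(a+\Lambda)r}).
\]
By \eqref{eq SM}, any $\beta>(a+\Lambda)/b$ will do.
\end{proof}

\subsection{The trace property}

Let $\cA$ be the Fr\'echet space of smooth, equivariant kernels $T$ such that
\[
\sup_{m,m' \in M}e^{N\rho(m,m')}\|\nabla^kT(m,m')\|<\infty\qquad\text{for all $k,N\geq0$.}
\]
(Such kernels vanish between different components of $M$.) Because balls in $M$ grow at most exponentially, $\cA$ is an algebra with continuous multiplication. Equivariant differential operators act continuously on it from both sides.

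\begin{lemma}\label{lem trace}
The elements of $\cA$ are $g$-trace class, and $\Tr_g$ is continuous on $\cA$. For all $S,T\in\cA$ and every equivariant differential operator $D$,
\[
\Tr_g(ST)=\Tr_g(TS)\qquad\text{and}\qquad\Tr_g(DST)=\Tr_g(STD).
\]
\end{lemma}
\begin{proof}
The first sentence is immediate from \eqref{eq growth}. Consider the function
\[
H(m,m'):=\int_{G/Z}\tr\bigl(xS(x^{-1}m,m')T(m',m)\bigr)\,d(hZ).
\]
For every $N$, the integrand is $\cO(e^{-\beta\rho(xm,m)-N\rho(m,m')})$. Together with \eqref{eq growth}, this justifies the uses of Fubini's theorem below. By invariance of $d(hZ)$, we have $H(ym,ym')=H(m,m')$ for all $y\in G$. Insert $\int_G\psi(ym')\,dy=1$ in the first integral below, translate both variables by $y^{-1}$, and use unimodularity of $G$. This gives
\[
\Tr_g(ST)=\iint\psi(m)H(m,m')\,dm\,dm'=\iint\psi(m')H(m,m')\,dm\,dm'.
\]
By equivariance, the integrand of $H$ equals $\tr(xT(m',m)S(m,xm'))$. Its integral over $m$ is
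\[
\tr\bigl(x(TS)(m',xm')\bigr)=\tr\bigl(x(TS)(x^{-1}m',m')\bigr).
\]
So $\Tr_g(ST)=\Tr_g(TS)$. Using this twice, we get $\Tr_g(DST)=\Tr_g(TDS)=\Tr_g(STD)$.
\end{proof}

\section{Convergence}

\subsection{The heat kernel}

We recall the local parametrix. By theorem 2.26 in \cite{BGV}, the heat equation has a unique formal solution
\[
t^{-n/2}e^{-\rho_\eps(m,m')^2/4t}\sum_{j=0}^\infty t^j\Phi_j(m,m')
\]
near the diagonal, with smooth coefficients, such that $\Phi_0=(4\pi)^{-n/2}$ on the diagonal when the density of $\lambda_\eps$ is used. The $\Phi_j$ are equivariant by uniqueness. They are obtained by integration along geodesics, so they are smooth in $\eps$. Sum the series by Borel's lemma, using cutoffs in $t$ only, and multiply by an invariant cutoff function equal to $1$ near the diagonal. The result is an equivariant kernel
\begin{equation}\label{eq K}
K_t(m,m')=t^{-n/2}e^{-\rho_\eps(m,m')^2/4t}\,\Phi(\eps,t,m,m').
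\end{equation}
Here $\Phi$ is smooth up to $t=0$, and is supported so close to the diagonal that $\rho\leq1$ and $\rho_\eps^2$ is smooth there. This kernel has the two usual properties (compare theorem 2.29 and section 2.7 in \cite{BGV}).
\begin{itemize}
\item[(K1)] The kernel $R_t:=(\partial_t+\Delta)K_t$ is smooth in $(\eps,t,m,m')$ for $t\geq0$, and vanishes to infinite order at $t=0$.
\item[(K2)] For a smooth form $\omega$, we have $K_t\omega\to\omega$ locally uniformly as $t\downarrow0$. For bounded $t$, the derivatives of $(K_t\omega)(m)$ of order $k$ in $(\eps,m)$ are at most $C_k$ times the $C^k$-norm of $\omega$ on the unit ball around $m$.
\end{itemize}
Property (K1) expresses that we started from a formal solution. For (K2), substitute $m'=m+\sqrt t\,\xi$ in a chart. Then $K_t(m,m')\,dm'$ becomes a density in $\xi$ whose derivatives in $(\eps,m)$ have Gaussian bounds independent of $t$. The constants are uniform in $m$ by cocompactness.

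\begin{proposition}\label{prop heat}
The map $(\eps,t)\mapsto Q_t$ is smooth from $[0,1]\times(0,\infty)$ to $\cA$. For every $N$, we have $Q_t-K_t=\cO(t^N)$ in $\cA$ as $t\downarrow0$, uniformly in $\eps$.
\end{proposition}
\begin{proof}
Write $(S*T)_t:=\int_0^tS_sT_{t-s}\,ds$, and let $t$ range over a bounded interval. The kernel $R^{*j}$ is supported where $\rho\leq j$. It is an integral of a product of $j$ factors $R$, over a $(j-1)$-simplex and $j-1$ unit balls. So by (K1), its derivatives of order $k$ in $(\eps,t,m,m')$ are at most $C_k^j/(j-1)!$. The weights in the seminorms of $\cA$ only cost a factor $e^{Nj}$. Therefore
\[
W:=\sum_{j=1}^\infty(-1)^jR^{*j}
\]
is a smooth $\cA$-valued function of $(\eps,t)$ that vanishes to infinite order at $t=0$. By (K2), so is $K*W$; derivatives in $t$ fall on $W$. Furthermore,
\[
(\partial_t+\Delta)(K+K*W)=R+W+R*W=0.
\]
Thus, if $\omega$ is smooth and compactly supported, then $\omega_t:=(K+K*W)_t\,\omega$ solves the heat equation in $L^2$ and tends to $\omega$ as $t\downarrow0$. It lies in the domain of $\Delta$ by essential self-adjointness, so $Q_{t-s}\omega_s$ is constant in $s$. Hence $\omega_t=Q_t\omega$, that is, $Q=K+K*W$.
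\end{proof}

\subsection{Small and large $t$ asymptotics}

In this subsection, $A$ is an equivariant vector bundle endomorphism depending smoothly on $\eps$.

\begin{lemma}\label{lem small t}
As $t \downarrow 0$, there is an asymptotic expansion, uniform in $\eps$, of the form
\[
\Tr_g(AQ_t)\sim t^{-n/2}\sum_{j=0}^\infty c_j(\eps)t^j.
\]
\end{lemma}
\begin{proof}
By lemma \ref{lem trace} and proposition \ref{prop heat}, we may replace $Q_t$ by $K_t$. By \eqref{eq SM}, only one compact set $X_r$ then contributes to \eqref{eq Trg}. Represent its points by elements $h$ of a compact subset of $G$. After the substitution $m\mapsto hm$, the inner integral in \eqref{eq Trg} is $t^{-n/2}J(t)$, where
\[
J(t):=\int_Me^{-\rho_\eps(gm,m)^2/4t}f(t,m)\,dm,\qquad
f(t,m):=\psi(hm)\tr\bigl(gA\Phi(\eps,t,g^{-1}m,m)\bigr).
\]
For $t \in [0,1]$, the functions $f$ are supported in one compact set, and their derivatives are bounded uniformly in $(h,\eps)$. It is enough to expand $J$ in nonnegative integer powers of $t$, uniformly in $(h,\eps)$.

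The complement of a neighbourhood of the fixed points of $g$ contributes $\cO(t^N)$ for all $N$. So by a partition of unity, we may assume that $f$ is supported in a small normal chart for $\lambda_0$ around a fixed point. In this chart, $g(y,z)=(y,\gamma z)$ for $(y,z)\in\R^{n-q}\times\R^q$, where $\gamma\in\SO(q)$ does not have $1$ as an eigenvalue. In particular, $q$ is even. The smooth function $\rho_\eps(gm,m)^2$ is comparable to $|z|^2$. By Taylor's formula, it equals $B_{y,z}(z)$ for quadratic forms $B_{y,z}$ depending smoothly on $(\eps,y,z)$. With $t=u^2$ and $z=u\xi$,
\[
J(t)=t^{q/2}\iint e^{-B_{y,u\xi}(\xi)/4}f(u^2,y,u\xi)\,dy\,d\xi,
\]
where the density has been absorbed into $f$. On the support of the integrand, $B_{y,u\xi}(\xi)\geq|\xi|^2/C$. So the double integral is a smooth function of $u\in[-1,1]$, with derivatives bounded uniformly in $(h,\eps)$. It is even, by the substitution $\xi\mapsto-\xi$. Hence its Taylor expansion at $u=0$ is in integer powers of $t$.
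\end{proof}

\begin{lemma}\label{lem large t}
As $t\to\infty$, we have $\Tr_g(AQ_t)=\cO(t^{-\alpha})$, uniformly in $\eps$.
\end{lemma}
\begin{proof}
For $\eps$ near a given $\eps_0$, we have $\rho_\eps^2\geq\frac34\rho_{\eps_0}^2$. By \eqref{eq SM} for $\eps_0$, and because $a<\frac34cb^2$, it follows that
\[
c\rho_\eps(xm,m)^2\geq al(x)^2-C\qquad\text{for $m\in\supp(\psi)$.}
\]
By compactness of $[0,1]$, one constant $C$ works for all $\eps$. Now (b) gives $|\Tr_g(AQ_t)|\leq CF_1(t)I(t)$ for $t\geq1$, and (c) applies.
\end{proof}

\begin{proposition}\label{prop conv}
For every $\eps$, we have $\ker(\Delta)=0$, and $T_g(\nabla^E)$ is well-defined.
\end{proposition}
\begin{proof}
Since $I$ is positive and nondecreasing, $F_1(t)\to0$ as $t \to \infty$. So $(Q_t\omega,\omega)\to0$ for compactly supported $\omega$, and $\ker(\Delta)=0$. Condition (1) in definition \ref{def torsion} holds because $Q_t\in\cA$, and condition (2) holds by lemma \ref{lem large t}. By lemma \ref{lem small t} and the equality
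\begin{equation}\label{eq Mellin}
\int_0^1t^{s-1}t^{j-n/2}\,dt=\frac1{s+j-n/2},
\end{equation}
the function $\Gamma(s)\zeta_\eps(s)$ extends meromorphically to $\C$ with at most simple poles. As $1/\Gamma$ is entire and vanishes at $0$, condition (3) follows.
\end{proof}

\section{Metric independence}

\subsection{The derivative of the heat trace}

Write $\tau(T):=\Tr_g((-1)^FT)$, so that $\cT_\eps(t)=\tau(FQ_t)$. By lemma \ref{lem trace} and proposition \ref{prop heat}, we may differentiate under $\tau$ with respect to $\eps$ and $t$. Since $Q_t=Q_{t/2}Q_{t/2}$, lemma \ref{lem trace} also lets us permute the factors in the products below cyclically. This introduces a minus sign when the factor moved has odd degree.

The next formula is usually derived from Duhamel's principle, but the semigroup law is enough.

\begin{lemma}\label{lem derivative}
For all $t>0$, we have $\dot\cT_\eps(t)=-t\,\tau(F\dot\Delta Q_t)$.
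\end{lemma}
\begin{proof}
All operators in this proof commute with $F$. For $0<s<t$, set $\varphi(s):=\tau(F\dot Q_sQ_{t-s})$. The heat equation gives $\partial_s\dot Q_s=-\dot\Delta Q_s-\Delta\dot Q_s$ and $\partial_sQ_{t-s}=Q_{t-s}\Delta$. So by cyclicity,
\[
\varphi'(s)=-\tau(F\dot\Delta Q_t).
\]
Now take $s=t/3$. Differentiating $Q_{2s}=Q_s^2$ and $Q_t=Q_s^3$ with respect to $\eps$, and using cyclicity, we get $\varphi(2s)=2\varphi(s)$ and $\dot\cT_\eps(t)=3\varphi(s)$. Because $\varphi'$ is constant,
\[
\dot\cT_\eps(t)=3\bigl(\varphi(2s)-\varphi(s)\bigr)=t\varphi'(s). \qedhere
\]
\end{proof}

Let $\star$ be the Hodge operator of $\lambda_\eps$. Consider the degree-preserving endomorphism $V:=\star^{-1}\dot\star$, and set
\[
v_\eps(t):=\tau(VQ_t).
\]

\begin{lemma}\label{lem transgression}
For all $t>0$, we have $\dot\cT_\eps(t)=t\,v_\eps'(t)$.
\end{lemma}
\begin{proof}
We have $\dot\Delta=d\dot\delta+\dot\delta d$ and $[F,d]=d$. Also, $\delta=\pm\star^{-1}d\,\star$, so $\dot\delta=\delta V-V\delta$. As $Q_t$ commutes with $d$ and $\delta$, cyclicity gives
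\[
\begin{split}
\tau(F\dot\Delta Q_t)&=\tau\bigl((Fd-dF)\dot\delta Q_t\bigr)
=\tau(d\delta VQ_t)-\tau(dV\delta Q_t)\\
&=\tau\bigl(V(d\delta+\delta d)Q_t\bigr)=-v_\eps'(t).
\end{split}
\]
Now apply lemma \ref{lem derivative}.
\end{proof}

\begin{lemma}\label{lem even}
If $n$ is even, then $v_\eps=0$.
\end{lemma}
\begin{proof}
Differentiating $\star^2=\pm1$ gives $\star V\star^{-1}=-V$. The operator $\star$ commutes with $Q_t$, and also with $(-1)^F$ because $n$ is even. So $v_\eps(t)=\tau(\star VQ_t\star^{-1})=-v_\eps(t)$.
\end{proof}

\subsection{The main result}

\begin{theorem}\label{thm main}
Let $(\lambda_\eps)$ be a smooth path of $G$-invariant Riemannian metrics satisfying the decay condition of definition \ref{def decay}. Then $T_g(\nabla^E)$ is well-defined for every $\eps$, and does not depend on $\eps$.
\end{theorem}
\begin{proof}
The first claim is proposition \ref{prop conv}. For the second, it is enough to compare $\lambda_0$ and $\lambda_1$, since the hypothesis passes to subintervals. Set $w(t):=\int_0^1v_\eps(t)\,d\eps$. The function $v_\eps(t)$ is smooth in $(\eps,t)$, so by lemma \ref{lem transgression},
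\[
\cT_1(t)-\cT_0(t)=t\,w'(t).
\]
By lemma \ref{lem large t}, $w(t)\to0$ as $t\to\infty$. Hence
\begin{equation}\label{eq large}
\int_1^\infty t^{-1}\bigl(\cT_1(t)-\cT_0(t)\bigr)\,dt=-w(1).
\end{equation}
By lemma \ref{lem small t}, $w$ has an expansion in the powers $t^{j-n/2}$ as $t \downarrow 0$. For $\Real(s)>n/2$, integration by parts therefore gives
\[
\zeta_1(s)-\zeta_0(s)=\frac{w(1)}{\Gamma(s)}-\frac{s}{\Gamma(s)}\int_0^1t^{s-1}w(t)\,dt.
\]
The continuation of the last integral has no pole at $s=0$. For odd $n$ this follows from \eqref{eq Mellin}, and for even $n$ from lemma \ref{lem even}. Since $1/\Gamma(s)=s+\cO(s^2)$, we obtain $\zeta_1'(0)-\zeta_0'(0)=w(1)$. This cancels \eqref{eq large}.
\end{proof}

\begin{remark}
The proof uses (b) and (c) only to obtain \eqref{eq growth}, vanishing of $\ker(\Delta)$, power decay of each $\cT_\eps$, and the limit $w(t)\to0$. By dominated convergence, $F_1$ and $\alpha$ may therefore depend on $\eps$, provided that $\sup_{t\geq1}F_1(t)I(t)$ is bounded by an integrable function of $\eps$. The comments after theorem 4.11 in \cite{HS} mention variants with no uniformity in $\eps$ at all. These go beyond the statement of that theorem, and we make no claim about them.
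\end{remark}

\end{document}
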